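\documentclass{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\EL}{\mathcal{E}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[2]{[\![#1,#2]\!]}

\begin{document}

\title{A Short Proof of Lagrangian Reduction by Stages\\ in Field Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the reduction theorem of Berbel and Castrill\'on L\'opez for field theoretical Lagrange--Poincar\'e bundles. The allowed variations obey a single formula that can be written with any linear connection. When the connection is pulled back from the quotient, the unreduced and reduced formulas coincide. The equivalence of direct and staged reduction and the reconstruction theorem follow.
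\end{abstract}

\section{Introduction}

A variational problem with symmetry can be transferred to the quotient of its phase space, at the price of constraining the variations. The quotient is in general neither a tangent bundle nor a jet bundle, so a larger class of spaces is needed if the operation is to be repeated. In Mechanics this class is the Lagrange--Poincar\'e category of Cendra, Marsden and Ratiu \cite{CMR} (see also \cite{BC}). In Field Theory, one reduction step was carried out in \cite{CR} and \cite{EGHR}. Berbel and Castrill\'on L\'opez \cite{FT} then introduced the category FT$\mathfrak{LP}$ and proved that a section is critical exactly when its reduction is critical, from which they deduced a reconstruction theorem. Their proof starts from the formula for reduced variations on jet bundles \cite[Corollary 3.2]{EGHR}, splits the remaining terms into horizontal and vertical parts, and compares the result term by term with the variations of the reduced bundle. (We refer throughout to the arXiv text of \cite{FT}.)

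Another approach, started by Weinstein \cite{W}, treats reduction as a morphism of Lie algebroids. In Mechanics, Mart\'inez \cite{M2} showed that morphisms carry variations to variations, by means of the prolongation of an algebroid and its canonical involution, and obtained reduction by stages (see also \cite{CLMM}). His Field Theory on algebroids \cite{M1} builds variations from complete lifts of sections. Its fields are required to be algebroid morphisms, a flatness condition that the sections of \cite{FT} need not satisfy.

The purpose of this note is to prove the reduction and reconstruction theorems of \cite[\S\S6--7]{FT}, with no additional hypotheses, by a shorter route. We write the allowed variations in terms of a linear connection and its torsion, and a single cancellation shows that the connection is irrelevant. One choice of connection gives the definition in \cite{FT} and the Lagrange--Poincar\'e equations. A second choice, pulled back from the quotient, gives reduction. No reduced variation is ever expanded, and the jet bundle case is a consequence of the proof instead of an input. Prolongations, involutions and complete lifts are not needed.

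The ingredients have clear antecedents. For paths, the torsion formula and its independence of the connection are due to Crainic and Fernandes \cite[Proposition 1.3]{CF}. They were brought into Mechanics by Li, Stern and Tang \cite{LST} and by Hu and Stern \cite{HS}. The description of jets as splittings is that of \cite{M1}, and testing morphisms by means of torsion is an idea found in \cite{HM}. What is offered here is their combination into an elementary proof for the whole category FT$\mathfrak{LP}$.

Section 2 sets up the bundles and their quotients. Section 3 contains the formula for the variations and derives the field equations. Section 4 proves the reduction theorem, and Section 5 deals with reconstruction. Only textbook facts about connections are used without proof.

\section{Preliminaries}

\subsection{Principal bundles.}
Let $q:P\to\Sigma=P/G$ be the quotient by a free and proper left action, and let $\A$ be a principal connection. We write $\tilde B$ for its curvature as an $\Ad P$-valued form on $\Sigma$, and $\nabla^{\A}$ for the induced connection on $\Ad P$. A vector field $Y$ on $\Sigma$ has a horizontal lift $Y^h$. A section $\bar\xi=[p,\xi(p)]_G$ of $\Ad P$ defines the invariant vector field $\bar\xi^P(p)=\xi(p)^P_p$, where $\eta^P$ is the infinitesimal generator of $\eta\in\mathfrak g$. Then
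\begin{equation}\label{atiyah}
\begin{gathered}
{[Y_1^h,Y_2^h]}=[Y_1,Y_2]^h-\tilde B(Y_1,Y_2)^P,\\
[Y^h,\bar\xi^P]=(\nabla^{\A}_Y\bar\xi)^P,\qquad
[\bar\xi_1^P,\bar\xi_2^P]=[\bar\xi_1,\bar\xi_2]^P.
\end{gathered}
\end{equation}
The first identity expresses $d\A(Y_1^h,Y_2^h)=-\A([Y_1^h,Y_2^h])$. For the others, an invariant field $W$ commutes with the generators, so $[W,\bar\xi^P]=(W\xi)^P$. Here $Y^h\xi$ represents $\nabla^{\A}_Y\bar\xi$, and $\bar\xi_1^P\xi_2=[\xi_1,\xi_2]$ by equivariance.

In Section 5 we use three standard facts \cite[Chapter II]{KN}. A principal connection is flat if and only if its horizontal distribution is integrable. A connection with trivial holonomy has a global horizontal section. A flat connection over a simply connected base has trivial holonomy.

\subsection{The FT$\mathfrak{LP}$ category.}
Let $\pi:P\to X$ be a fiber bundle (a surjective submersion suffices) and let $VP=\ker T\pi$. An \emph{$\mathfrak{LP}$ bundle} is a vector bundle $E=TP\oplus V\to P$, where $V$ carries a fiberwise Lie bracket $[\,,]$, a $V$-valued $2$-form $\omega$ on $P$ and a linear connection $\nabla$, such that
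\begin{equation}\label{bracket}
\br{Z_1\oplus v_1}{Z_2\oplus v_2}=[Z_1,Z_2]\oplus\bigl(\nabla_{Z_1}v_2-\nabla_{Z_2}v_1-\omega(Z_1,Z_2)+[v_1,v_2]\bigr)
\end{equation}
is a Lie bracket on $\Gamma(E)$. We call the projection $a:E\to TP$ the \emph{anchor}, and we set $E^0=\ker(T\pi\circ a)=VP\oplus V$.

The associated \emph{FT$\mathfrak{LP}$ bundle} is $JE=J^1P\oplus(T^*X\otimes_PV)$. We regard its elements as linear maps: for $p\in P$ and $x=\pi(p)$,
\[
(JE)_p=\{\phi\in\mathrm{Hom}(T_xX,E_p)\;:\;T\pi\circ a\circ\phi=\mathrm{id}\}.
\]
Morphisms of the category are induced by vector bundle maps $V_1\to V_2$ that cover a map $P_1\to P_2$ over $X$ and respect $[\,,]$, $\omega$ and $\nabla$. Group actions are always by such morphisms. They are called free and proper when the action on $P$ is free and proper.

\subsection{Reduction of FT$\mathfrak{LP}$ bundles.}
Given such a free and proper action of $G$ and a connection $\A$ on $P\to\Sigma$, put $\bar V=\Ad P\oplus(V/G)$ and $\bar E=T\Sigma\oplus\bar V$, with anchor $\bar a$. The map
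\[
\Pi:E\to\bar E,\qquad \Pi(Z_p\oplus v)=Tq(Z_p)\oplus[p,\A(Z_p)]_G\oplus[v]_G,
\]
is $G$-invariant, is an isomorphism on each fiber, and satisfies $\bar a\circ\Pi=Tq\circ a$. In particular it maps each fiber of $E^0$ isomorphically onto a fiber of $\bar E^0$. Composition with $\Pi$ is a map $JE\to J\bar E$, also denoted by $\Pi$, which identifies $J\bar E$ with $(JE)/G$. This is the map $\beta_{\A}\circ\pi_G$ of \cite{FT}.

Every $e\in\Gamma(\bar E)$ has a unique \emph{lift} $\hat e\in\Gamma(E)$ with $\Pi\circ\hat e=e\circ q$. If sections of $V/G$ are written as $[v]_G$ with $v$ an invariant section of $V$, the lift of $Y\oplus\bar\xi\oplus[v]_G$ is $(Y^h+\bar\xi^P)\oplus v$. In this notation, the reduced structure on $\bar V$ used in \cite{CMR,FT} is
\begin{align*}
\bar\omega(Y_1,Y_2)&=\tilde B(Y_1,Y_2)\oplus[\omega(Y_1^h,Y_2^h)]_G,\\
\bar\nabla_Yw&=\nabla^{\A}_Y\bar\xi\oplus\bigl[\nabla_{Y^h}v-\omega(Y^h,\bar\xi^P)\bigr]_G,\\
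[w_1,w_2]&=[\bar\xi_1,\bar\xi_2]\oplus\bigl[\nabla_{\bar\xi_1^P}v_2-\nabla_{\bar\xi_2^P}v_1-\omega(\bar\xi_1^P,\bar\xi_2^P)+[v_1,v_2]\bigr]_G,
\end{align*}
where $w=\bar\xi\oplus[v]_G$ and $w_i=\bar\xi_i\oplus[v_i]_G$. The last operation is fiberwise because $\bar\xi_i^P$ annihilates functions on $\Sigma$. Formula \eqref{bracket} now defines a bracket on $\Gamma(\bar E)$. The following fact from \cite[\S6.2]{CMR} is all that we need to know about it.

\begin{proposition}\label{lifts}
For $e_1,e_2\in\Gamma(\bar E)$, the lift of $\br{e_1}{e_2}$ is $\br{\hat e_1}{\hat e_2}$. In particular, $\bar E$ is an $\mathfrak{LP}$ bundle.
\end{proposition}
\begin{proof}
Substituting \eqref{atiyah} in \eqref{bracket} shows that $\br{\hat Y_1}{\hat Y_2}$, $\br{\hat Y}{\hat w}$ and $\br{\hat w_1}{\hat w_2}$ are the lifts of $[Y_1,Y_2]\oplus(-\bar\omega(Y_1,Y_2))$, $\bar\nabla_Yw$ and $[w_1,w_2]$, respectively. By bilinearity and skew-symmetry these three cases suffice. The Jacobi identity descends because lifting is injective.
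\end{proof}

\section{Variational problems in FT$\mathfrak{LP}$ bundles}

Fix a volume form $\Vol$ on $X$, an open set $U\subset X$ with compact closure, and a Lagrangian $L:JE\to\R$. Sections over $\bar U$ are restrictions of smooth sections on a neighborhood. We first recall the variational problem and the equations of \cite[\S5]{FT}.

\begin{definition}
A section $\phi$ of $JE$ over $\bar U$, covering a section $\rho$ of $P$, is \emph{allowed} if $a\circ\phi=T\rho$, that is, if $\phi=j^1\rho\oplus\nu$. An \emph{allowed variation} of $\phi$ is a smooth family $\phi_\eps=j^1\rho_\eps\oplus\nu_\eps$ of allowed sections, equal to $\phi$ for $\eps=0$ and on $\partial U$, such that
\begin{equation}\label{allowed}
\frac{D^{\nabla}\nu_\eps(u)}{D\eps}\biggr\rvert_{\eps=0}=\nabla_u\mu-[\mu,\nu(u)]+\omega(\delta\rho,T\rho(u)),\qquad u\in TX|_{\bar U}.
\end{equation}
Here $\delta\rho=d\rho_\eps/d\eps|_{\eps=0}$, and $\mu$ is a section of $\rho^*V$ vanishing on $\partial U$. The section $\phi$ is \emph{critical} if $\int_UL(\phi_\eps)\Vol$ has zero derivative at $\eps=0$ for every allowed variation.
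\end{definition}

Sections along $\rho$ are differentiated with the pull-back connection, for which we keep the same symbol.

As in \cite{FT}, the equations are written with a projectable connection $\nabla^P$ on $TP$, whose torsion is denoted by $T^P$. Projectable means that $T\pi$ intertwines its covariant derivative along curves with that of some connection on $TX$. Such connections exist by a partition of unity, and they preserve $VP$. Along a curve in a fiber of $\pi$, parallel transport for $\nabla^P\oplus\nabla$ preserves $T\pi\circ a$, and therefore acts on $JE$. The derivative of $L$ along this transport is $\delta L/\delta\rho\in VP^*$. The fiber derivative of $L$ along $\phi$ is
\[
m=\frac{\delta L}{\delta j^1\rho}\oplus\frac{\delta L}{\delta\nu}\in\Gamma\bigl(TX\otimes\rho^*(VP\oplus V)^*\bigr).
\]
Define $\dv^\nabla$ by $\dv\langle\chi,\mu\rangle=\langle\dv^\nabla\chi,\mu\rangle+\langle\chi,\nabla\mu\rangle$, define $\dv^P$ in the same way from $\nabla^P$, and set $\langle\mathrm{ad}^*_\nu\chi,\mu\rangle=\langle\chi,[\nu,\mu]\rangle$. The \emph{Lagrange--Poincar\'e equations} are
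\begin{align*}
\frac{\delta L}{\delta\rho}-\dv^P\frac{\delta L}{\delta j^1\rho}-\Bigl\langle\frac{\delta L}{\delta j^1\rho},i_{T\rho}T^P\Bigr\rangle-\Bigl\langle\frac{\delta L}{\delta\nu},i_{T\rho}\omega\Bigr\rangle&=0,\\
\mathrm{ad}^*_\nu\frac{\delta L}{\delta\nu}-\dv^\nabla\frac{\delta L}{\delta\nu}&=0.
\end{align*}
Their left-hand sides are the two components of a section $\EL_L(\phi)$ of $\rho^*(E^0)^*$.

We now rewrite the variations without using the splitting of $E$. Let $D$ be \emph{any} linear connection on $E\to P$. Its torsion
\[
T^D(e_1,e_2)=D_{ae_1}e_2-D_{ae_2}e_1-\br{e_1}{e_2}
\]
is a tensor, since \eqref{bracket} satisfies $\br{e_1}{fe_2}=f\br{e_1}{e_2}+(ae_1)(f)\,e_2$. Let $\phi$ be an allowed section and let $s\in\Gamma(\rho^*E^0)$. For $x\in\bar U$, we define $\delta_s\phi(x)$ as the velocity of any curve $\phi_\eps\in\mathrm{Hom}(T_xX,E_{p_\eps})$ through $\phi(x)$ such that
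\begin{equation}\label{key}
\frac{dp_\eps}{d\eps}\biggr\rvert_{\eps=0}=as(x),\qquad
\frac{D\phi_\eps(u)}{D\eps}\biggr\rvert_{\eps=0}=D_us+T^D(s,\phi(u))
\end{equation}
for all $u\in T_xX$. These conditions prescribe the horizontal and vertical parts of the velocity, so they determine it.

\begin{lemma}\label{indep}
The vector $\delta_s\phi(x)$ does not depend on $D$.
\end{lemma}
\begin{proof}
Replace $D$ by $D+C$, where $C$ is an $\mathrm{End}(E)$-valued $1$-form on $P$. In the second condition of \eqref{key}, the left side changes by $C(as)\phi(u)$ and the right side by
\[
C(T\rho(u))s+C(as)\phi(u)-C(a\phi(u))s.
\]
The two changes agree because $a\circ\phi=T\rho$.
\end{proof}

\begin{proposition}\label{firstvar}
The velocity of an allowed variation is $\delta_s\phi$, where $s=\delta\rho\oplus\mu$, and
\begin{equation}\label{first}
\int_UdL(\delta_s\phi)\,\Vol=\int_U\langle\EL_L(\phi),s\rangle\,\Vol.
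\end{equation}
Every $s\in\Gamma(\rho^*E^0)$ with compact support in $U$ arises from an allowed variation. Consequently, $\phi$ is critical if and only if $\EL_L(\phi)=0$.
\end{proposition}
\begin{proof}
Choose $D=\nabla^P\oplus\nabla$. By \eqref{bracket},
\begin{equation}\label{split}
T^D(s,\phi(u))=T^P(\delta\rho,T\rho(u))\oplus\bigl(\omega(\delta\rho,T\rho(u))-[\mu,\nu(u)]\bigr).
\end{equation}
Hence the $V$-component of the second condition in \eqref{key} is \eqref{allowed}. Its $TP$-component is the usual rule $\frac{D}{D\eps}\partial_t=\frac{D}{Dt}\partial_\eps+T^P(\partial_\eps,\partial_t)$ for the map $\rho_\eps(c(t))$ with $\dot c(0)=u$, and so it always holds. Thus the velocity is $\delta_s\phi$. The chain rule, \eqref{split} and the definition of the divergences give
\[
dL(\delta_s\phi)=\Bigl\langle\frac{\delta L}{\delta\rho},\delta\rho\Bigr\rangle+\bigl\langle m,Ds+T^D(s,\phi)\bigr\rangle=\langle\EL_L(\phi),s\rangle+\dv\langle m,s\rangle.
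\]
The last term integrates to zero because $s$ vanishes on $\partial U$. (No regularity of $\partial U$ is needed: use a partition of unity and integrate along coordinate lines.) This proves \eqref{first}.

Now let $s=\delta\rho\oplus\mu$ have compact support in $U$. For small $\eps$, let $\rho_\eps(x)$ be the $\nabla^P$-geodesic with initial velocity $\delta\rho(x)$, which stays in the fiber by projectability. Let $\nu_\eps$ be the parallel transport of $\nu+\eps\theta$ along these geodesics, where $\theta$ is the right side of \eqref{allowed}. This is an allowed variation giving $s$. The last assertion follows from \eqref{first} and the fundamental lemma of the calculus of variations.
\end{proof}

\section{Reduction by stages}

\begin{theorem}\label{reduction}
Let $G$ act freely and properly on the FT$\mathfrak{LP}$ bundle $JE$, and let $\A$ be a connection on $P\to\Sigma$. Let $L:JE\to\R$ be $G$-invariant, and let $l:J\bar E\to\R$ be the reduced Lagrangian, so that $L=l\circ\Pi$. For an allowed section $\phi=j^1\rho\oplus\nu$ over $\bar U$, put
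\[
\bar\phi=\Pi\phi=j^1\sigma\oplus\bar\rho\oplus[\nu]_G,\qquad\sigma=q\circ\rho,\quad\bar\rho=[\rho,\rho^*\A]_G.
\]
Then $\EL_L(\phi)=\EL_l(\bar\phi)\circ\Pi$, and the following are equivalent:
\begin{enumerate}[(i)]
\item $\phi$ is critical for $L$;
\item $\phi$ solves the Lagrange--Poincar\'e equations of $L$;
\item $\bar\phi$ is critical for $l$;
\item $\bar\phi$ solves the Lagrange--Poincar\'e equations of $l$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma \ref{indep}, variations may be computed with any connections. Take a connection $\bar D$ on $\bar E$, and let $D$ be its pull-back under the identification $E\cong q^*\bar E$ given by $\Pi$. Then $\Pi$ commutes with covariant derivatives along curves. In particular, $D_{a\hat e_1}\hat e_2$ is the lift of $\bar D_{\bar ae_1}e_2$. Together with Proposition \ref{lifts}, this gives
\[
\Pi\,T^D(\cdot\,,\cdot)=T^{\bar D}(\Pi\,\cdot\,,\Pi\,\cdot)
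\]
on lifts, and hence everywhere, since lifts span each fiber. Applying $Tq$ and $\Pi$ to the two conditions \eqref{key} for $(D,\phi,s)$ therefore yields the same conditions for $(\bar D,\bar\phi,\Pi s)$. In other words,
\[
T\Pi(\delta_s\phi)=\delta_{\Pi s}\bar\phi.
\]
For $s$ with compact support in $U$ we obtain $dL(\delta_s\phi)=dl(\delta_{\Pi s}\bar\phi)$, and \eqref{first}, used in both bundles, gives
\[
\int_U\langle\EL_L(\phi),s\rangle\,\Vol=\int_U\langle\EL_l(\bar\phi),\Pi s\rangle\,\Vol.
\]
Thus $\EL_L(\phi)=\EL_l(\bar\phi)\circ\Pi$ on $U$, and on $\bar U$ by continuity. Since $\Pi:E^0\to\bar E^0$ is bijective on fibers, (ii) and (iv) are equivalent. Proposition \ref{firstvar} gives (i)$\Leftrightarrow$(ii) and (iii)$\Leftrightarrow$(iv).
\end{proof}

\begin{remark}\label{general}
\em The group does not appear in this proof. It applies to any fiberwise isomorphism $\Pi$ between $\mathfrak{LP}$ bundles that covers a map $q$ over $X$, satisfies $\bar a\circ\Pi=Tq\circ a$, and has the bracket property of Proposition \ref{lifts}.
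\end{remark}

Let $N$ be a closed normal subgroup of $G$, and reduce $E$ by $N$ using a connection $\A_N$ whose horizontal distribution is $G$-invariant. The reduced structure is then built from $G$-invariant data. Hence $K=G/N$ acts freely and properly on the reduced bundle, and it preserves the reduced Lagrangian. Reduce again by $K$, using any connection $\A_K$. We write $\Pi_N$ and $\Pi_K$ for the two reduction maps and identify $(P/N)/K$ with $\Sigma$.

\begin{corollary}
There is a unique vector bundle isomorphism $\Psi$ over $\Sigma$ with $\Pi_K\circ\Pi_N=\Psi\circ\Pi$. It induces a bijection between the critical sections of the problem reduced directly and those of the problem reduced in two stages.
\end{corollary}
\begin{proof}
Both $\Pi$ and $\Pi_K\circ\Pi_N$ identify their targets with $E/G$, and this defines $\Psi$. It preserves the anchors and the Lagrangians. The sections $e$ and $\Psi e$ have the same lift to $E$, so $\Psi$ preserves brackets by Proposition \ref{lifts}. Now apply Remark \ref{general} to $\Psi$.
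\end{proof}

If the connections are compatible, that is, if $\ker\A$ consists of the $\A_N$-horizontal vectors whose projection is $\A_K$-horizontal, then $\Psi$ also preserves the summand $T\Sigma$. By \eqref{bracket}, it is then an isomorphism in the category.

\section{Reconstruction in FT$\mathfrak{LP}$}

With Theorem \ref{reduction} available, reconstruction follows by the argument of \cite{EGHR,FT}. Let $\bar\phi=j^1\sigma\oplus\bar\rho\oplus\bar\nu$ be any allowed section of $J\bar E$. Regard the principal bundle $P^\sigma=\sigma^*P$ as the part of $P$ lying over the image of $\sigma$. The relation $[p,\omega^{\bar\rho}(Z_p)]_G=\bar\rho(T\pi(Z_p))$ defines a horizontal equivariant $\mathfrak g$-valued $1$-form on $P^\sigma$. Therefore
\[
\A^{\bar\rho}=\A|_{P^\sigma}-\omega^{\bar\rho}
\]
is a principal connection on $P^\sigma$.

\begin{theorem}
Let $G$, $\A$, $L$ and $l$ be as in Theorem \ref{reduction}. If $\phi$ solves the Lagrange--Poincar\'e equations of $L$ on $\bar U$, then $\bar\phi=\Pi\phi$ solves those of $l$, and $\A^{\bar\rho}$ is flat.

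Conversely, let $\bar\phi$ solve the equations of $l$, and suppose that $\A^{\bar\rho}$ is flat with trivial holonomy over a neighborhood of $\bar U$. Then $\bar\phi$ is the reduction of a family $g\cdot\phi$, $g\in G$, of solutions of the equations of $L$. If $\A^{\bar\rho}$ is only assumed flat, the same holds over each simply connected open subset of $U$.
\end{theorem}
\begin{proof}
A section $\rho$ of $P^\sigma$ satisfies $[\rho,\rho^*\A^{\bar\rho}]_G=[\rho,\rho^*\A]_G-\bar\rho$. Moreover, there is exactly one $\nu$ along $\rho$ with $[\nu]_G=\bar\nu$, because $V\cong q^*(V/G)$. Hence the allowed sections that reduce to $\bar\phi$ correspond bijectively, and $G$-equivariantly, to the horizontal sections of $\A^{\bar\rho}$.

If one horizontal section exists, its translates by $G$ are horizontal and fill $P^\sigma$, so $\A^{\bar\rho}$ is flat. Conversely, a horizontal section exists when the holonomy is trivial, in particular when the connection is flat and the base is simply connected. In both directions, Theorem \ref{reduction} transfers the equations.
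\end{proof}

\end{document}
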